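\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\As}{\mathcal{A}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\sg}{\sigma}
\newcommand{\sgp}{\sigma^{+}}
\newcommand{\va}{\vec{a}}
\newcommand{\vb}{\vec{b}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vz}{\vec{z}}
\newcommand{\vphi}{\varphi}
\newcommand{\hanf}[1]{\leftrightarrows_{#1}}
\newcommand{\IFF}{\;\Longleftrightarrow\;}
\newcommand{\sat}{\mathsf{sat}}

\title{Hanf locality and Gaifman normal forms\\ for successor-invariant logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

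\begin{document}

\maketitle

\begin{abstract}
First-order logic becomes strictly more expressive on finite structures when it may make invariant use of an auxiliary successor relation. The resulting logic is known to be Gaifman-local, but Hanf locality has been established only on special classes, such as those of bounded degree. We prove that successor-invariant first-order logic is Hanf-local on all finite structures. This follows from an effective Gaifman normal form, in which neighbourhoods are described by second-order formulas. Both results extend to invariant uses of local orders, and to deterministic uses of the witness operator of database theory. The key step resembles the Workspace Lemma of Abramsky and Marsden, with the workspace now found inside the given structure.
\end{abstract}

\section{Introduction}

Much of what is known about first-order logic on finite structures rests on locality, which takes three standard forms \cite{HLN,Libkin}:
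\begin{itemize}
\item \emph{Gaifman locality}. A formula cannot separate two tuples of one structure which have isomorphic neighbourhoods.
\item \emph{Hanf locality} \cite{Hanf,FSV}. A formula cannot separate two structures in which each type of neighbourhood occurs equally often. This is the stronger property, and the one which applies directly to sentences.
\item \emph{Gaifman normal form} \cite{Gaifman}. A sentence can only count, up to a threshold, far-apart occurrences of finitely many local properties.
\end{itemize}

It is a long-standing problem how much of this survives in \emph{invariant logics}. Here a formula may consult an auxiliary relation, such as the order in which the elements are stored, provided that its answer does not depend on how the relation is chosen; see \cite{Schweikardt} for a survey. Gurevich showed that a linear order used in this way adds expressive power \cite[Theorem 5.3]{Libkin}. Otto showed the same for choice operators \cite{OttoEps}, and Rossman for a mere successor relation \cite{Rossman}.

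Grohe and Schwentick proved in \cite{GS} that order-invariant first-order logic is Gaifman-local, and the weaker invariant logics inherit this. As far as we know, neither of the other two forms of locality has been obtained for any of these logics on arbitrary finite structures. They are known on certain restricted classes, where the invariant logic collapses to first-order logic:
\begin{itemize}
\item For order-invariance, on strings and trees \cite{BS}, on hollow trees \cite{GrangeSegoufin}, and on classes of bounded tree-depth \cite{EEH}.
\item For successor-invariance, on classes of bounded degree. This theorem of Grange \cite{Grange} is the closest precursor of our result.
\item Again on classes of bounded degree, for invariance under local orders \cite{LTW,Aoki}, and for the two-variable and cluster fragments of order-invariant logic \cite{BG,GG}.
\end{itemize}

In this paper we settle the problem for successor-invariant logic. We show that it is Hanf-local on \emph{all} finite structures, and that its sentences can be effectively put into a Gaifman normal form with second-order local formulas. We allow more than the successor relation: formulas may also compare, in the underlying linear order, any two elements at bounded distance from one another. This covers local orders \cite{EI} and the witness operator of Abiteboul and Vianu \cite{AV}. We make no claim about unrestricted comparisons between distant elements.

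Our method has an analogue in the Workspace Lemma, which Abramsky and Marsden \cite{AM} isolated from an argument of Otto \cite{OttoVB} in their study of hybrid logic. To hide an uncontrolled part of a structure from first-order logic, they adjoin a \emph{workspace} of disjoint copies, in which everything that could be found in that part is already on display. They can do so because their formulas are invariant under disjoint extensions. Ours are not, but we have another freedom, namely the choice of the successor relation. We set aside boundedly many balls of the structure itself, and choose the successor on them so that they display every local configuration which could matter elsewhere. The rest of the structure can then be enumerated without the logic noticing. We call the key step the Internal Workspace Lemma.

We treat successor and local comparisons first. The witness operator is then handled by a short reduction.

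\section{Preliminaries}

Vocabularies are finite and relational, and structures are finite and non-empty. Two distinct elements of a structure $\As$ are adjacent in its \emph{Gaifman graph} if some tuple of some relation contains both. We write $d$ for the path distance in this graph, which is $\infty$ between different components. For a set or tuple $X$ of elements, $A[X;r]$ is the set of elements within distance $r$ of a member of $X$, and $\As[X;r]$ is the induced substructure. Agreement on first-order sentences of quantifier rank $\leq q$ is written $\equiv_q$.

\subsection{Locality}

We write $(\As,\va) \hanf{r} (\Bs,\vb)$ if there is a bijection $f : A \to B$ such that, for each $x \in A$, some isomorphism $\As[\va x;r] \cong \Bs[\vb f(x);r]$ sends $\va x$ to $\vb f(x)$. The tuples may be empty. A formula $\vphi(\vx)$ is \emph{Hanf-local with radius $r$} on a class $\CC$ if, for all $\As,\Bs \in \CC$ with $(\As,\va) \hanf{r} (\Bs,\vb)$, we have $\As \models \vphi(\va)$ iff $\Bs \models \vphi(\vb)$.

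A \emph{basic sentence} has the form
\[
\exists x_1 \cdots \exists x_k . \; \bigwedge_{i<j} d(x_i,x_j) > 2r \;\wedge\; \bigwedge_{i} \theta^{(\rho)}(x_i),
\]
where $k,r,\rho \geq 1$, and $\theta^{(\rho)}(a)$ means that $\As[a;\rho] \models \theta(a)$. We call $k$ its \emph{width} and $r$ its \emph{radius}. It is a \emph{first-order} basic sentence if $\theta$ is first-order and $\rho = r$. It is a \emph{second-order} basic sentence if $\theta$ is second-order, with no condition on $\rho$. A sentence is in \emph{local normal form} if it is a Boolean combination of second-order basic sentences.

We shall use the following two classical theorems.

\begin{theorem}[Gaifman \cite{Gaifman}; see also \cite{EF}]
\label{gaifman}
From a first-order formula $\vphi(\vx)$ one can compute an equivalent Boolean combination of first-order basic sentences and of first-order formulas evaluated in $\As[\vx;r]$, for some $r$. If $\vphi$ is a sentence, only basic sentences occur.
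\end{theorem}

\begin{theorem}[\cite{Hanf,FSV}; see {\cite[Chapter 4]{Libkin}}]
\label{hanf}
If $\As \hanf{3^q} \Bs$, then $\As \equiv_q \Bs$.
\end{theorem}

\begin{lemma}
\label{nfhanf}
Every sentence in local normal form is Hanf-local on the class of all structures, with a computable radius.
\end{lemma}
\begin{proof}
Expand each structure by a unary predicate for each of the formulas $\theta^{(\rho)}$ in the sentence. Over these expansions the sentence is first-order, say of rank $q$. Put $r = 3^q$, and take $\rho$ to be the largest of the values which occur. An isomorphism $h$ between two $(r+\rho)$-balls maps the $\rho$-ball of each $y$ within distance $r$ of the centre onto the $\rho$-ball of $h(y)$. So it preserves the new predicates on the $r$-balls. Thus $\As \hanf{r+\rho} \Bs$ implies that the expansions are related by $\hanf{r}$, and Theorem~\ref{hanf} applies.
\end{proof}

\subsection{Invariant formulas}

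An \emph{enumeration} of a set is a word in which each of its elements occurs exactly once. Fix a vocabulary $\sg$ and an integer $e \geq 1$, which we call the \emph{range}. Let $\sgp = \sg \cup \{S,L\}$, with two new binary symbols. An enumeration $s$ of a $\sg$-structure $\As$ determines a $\sgp$-expansion $\As_s$:
\[
\begin{array}{lcl}
S(x,y) & \text{iff} & \text{$y$ comes immediately after $x$ in $s$,} \\
L(x,y) & \text{iff} & \text{$y$ comes after $x$ in $s$, and $d(x,y) \leq e$.}
\end{array}
\]
Here and below, $d$ is the distance in $\As$. We shall say so explicitly when a ball is taken in an expansion of $\As$.

A first-order $\sgp$-formula $\vphi(\vx)$ is \emph{invariant} on a class $\CC$ of $\sg$-structures if, for all $\As \in \CC$ and tuples $\va$, the truth of $\vphi(\va)$ in $\As_s$ does not depend on $s$. We then write $\As \models \vphi(\va)$ when it is true. There are two special cases to keep in mind:
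\begin{itemize}
\item The \emph{successor-invariant} formulas \cite{Rossman} are the invariant formulas in which $L$ does not occur.
\item A \emph{local order} \cite{EI} equips the neighbours of each element with a linear order. When $e = 2$, the relation $L$ defines one. So every formula which is invariant under local orders can be rewritten as an invariant formula in our sense.
\end{itemize}

\section{Templates}

Our workspaces will be partial enumerations, with a hole to be filled by the remaining elements. Let $*$ be a new symbol.
\begin{itemize}
\item A \emph{template} for $\As$ is either an enumeration of $A$, or a word over $A \cup \{*\}$ which contains $*$ and has no repeated letter.
\item A \emph{completion} of a template $\tau$ is obtained by replacing $*$ by an enumeration of the set of elements not occurring in $\tau$. This set may be empty. A template without $*$ is its own completion.
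\item A template is \emph{$m$-small} if it is a concatenation of at most $m$ non-empty \emph{blocks}, each of which is either $*$, or a word over $A$ whose letters are pairwise at distance $\leq m$.
\end{itemize}
There is no bound on the length of a small template, since there is none on the size of a ball.

A template $\tau$ determines a $\sgp$-expansion $\As_\tau$ of the whole of $\As$, by the clauses used for $\As_s$. The relations $S$ and $L$ now hold only between elements of $A$ which occur in $\tau$, and the two neighbours of $*$ are not related by $S$. An element $x$ is \emph{safe} for $\tau$ if every element of $A[x;e]$ occurs in $\tau$, and $x$ is not next to $*$.

\subsection{Certificates}

Let $\beta$ be a first-order basic $\sgp$-sentence, with width $k$, radius $r$ and local formula $\theta$. A \emph{witness} for $\beta$ in a $\sgp$-structure $\Ms$ is a $k$-tuple of elements whose $r$-balls in $\Ms$ are pairwise disjoint and satisfy $\theta$ at their centres. Thus $\Ms \models \beta$ iff there is a witness. We say that $\tau$ \emph{certifies} $\beta$ if $\beta$ has a witness in $\As_\tau$ whose $r$-balls, taken in $\As_\tau$, consist of safe elements.

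Two structures on the same universe \emph{agree at $x$} if, in each relation, they have the same tuples containing $x$.

\begin{lemma}
\label{agree}
Let $\va$ be a witness for $\beta$ in $\Ms$, and suppose that $\Ms$ and $\Ms'$ agree at every element of $M[\va;r]$. Then $\va$ is a witness for $\beta$ in $\Ms'$, with the same $r$-balls.
\end{lemma}
\begin{proof}
An element at which the structures agree has the same neighbours in both Gaifman graphs. By induction on $j \leq r$, each $a_i$ has the same $j$-ball in both. The substructures induced on these balls also coincide.
\end{proof}

\begin{lemma}
\label{sound}
If $\tau$ certifies $\beta$, then $\As_s \models \beta$ for every completion $s$ of $\tau$.
\end{lemma}
\begin{proof}
A safe element $x$ has the same left and right neighbours in $s$ as in $\tau$, and the elements of $A[x;e]$ occur in the same order in both words. So $\As_\tau$ and $\As_s$ agree at $x$. Now apply Lemma~\ref{agree}.
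\end{proof}

\subsection{Definability}

The existence of a small certificate is a local matter. To see this, we turn blocks into elements. For $m \geq 1$, let $\WW_m \As$ be the structure whose universe consists of $A$, together with all pairs $(a,u)$ where $a \in A$ and $u$ is a non-empty word over $A[a;m]$ with no repeated letter. Define a projection to $A$ by $\pi(a) = \pi(a,u) = a$. The relations are those of $\As$, together with:
\begin{itemize}
\item a unary predicate for $A$;
\item a ternary relation, holding of $(a,u)$, $x$, $y$ when $x$ and $y$ occur in $u$, with $x$ no later than $y$;
\item a binary relation, holding of $w$, $w'$ when $d(\pi w,\pi w') \leq 2m$.
\end{itemize}

\begin{proposition}
\label{wprop}
From $m$ and a first-order sentence $\chi$ one can compute a $\sg$-sentence $\psi$ in local normal form such that, for all $\As$, $\WW_m\As \models \chi$ iff $\As \models \psi$.
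\end{proposition}
\begin{proof}
By Theorem~\ref{gaifman}, we may assume that $\chi$ is basic, with width $k$, radius $r$ and local formula $\theta$. Distinct elements $w,w'$ are adjacent in $\WW_m\As$ exactly when $d(\pi w,\pi w') \leq 2m$. Hence, for $l \geq 1$, they are at distance $\leq l$ exactly when $d(\pi w,\pi w') \leq 2ml$. In particular, the $r$-ball of $w$ is $\pi^{-1}(A[\pi w;2mr])$.

The substructure induced on this ball can be constructed from $\As[\pi w;\rho]$, where $\rho = 2m(r+1)$. Represent each pair $(a,u)$ by the element $a$ and the binary relation which orders the letters of $u$. In this way we obtain a second-order formula $\eta(x)$ which, evaluated in $\As[x;\rho]$, says that some $w \in \pi^{-1}(x)$ satisfies $\theta^{(r)}$. Then $\chi$ holds iff $\As$ has $k$ elements which satisfy $\eta^{(\rho)}$ and are pairwise at distance $> 4mr$. This is a second-order basic sentence.
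\end{proof}

Let $J$ be a finite set of first-order basic $\sgp$-sentences. We say that $J$ is \emph{$m$-certifiable} in $\As$ if a single $m$-small template certifies all its members.

\begin{proposition}
\label{certdef}
From $m$ and $J$ one can compute a sentence $\gamma_{m,J}$ in local normal form which holds in $\As$ iff $J$ is $m$-certifiable in $\As$.
\end{proposition}
\begin{proof}
We describe a first-order sentence over $\WW_m\As$, and apply Proposition~\ref{wprop}. Every block other than $*$ is a word over $A[a;m]$, where $a$ is its first letter, so it is represented by an element of $\WW_m\As$. We take a disjunction over the number of blocks and the position, if any, of $*$, and quantify existentially over the other blocks. We require that they are disjoint, that each has diameter $\leq m$, and that they cover $A$ if $*$ is absent. The relations of $\As_\tau$ and the set of safe elements are first-order definable from these parameters. Hence so is the statement that $\tau$ certifies each member of $J$.
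\end{proof}

\section{Locality of invariant formulas}

We can now state the main result. It makes no assumption of invariance.

\begin{theorem}[Locality Theorem]
\label{main}
From $\sg$, $e$ and a first-order $\sgp$-sentence $\vphi$, one can compute a $\sg$-sentence $\psi$ in local normal form such that every $\sg$-structure $\As$ has an enumeration $s$ with
\[ \As \models \psi \IFF \As_s \models \vphi . \]
\end{theorem}

\begin{corollary}
\label{maincor}
Let $\CC$ be any class of finite structures.
\begin{enumerate}
\item Every sentence which is invariant on $\CC$ is equivalent on $\CC$ to a sentence in local normal form.
\item Every formula which is invariant on $\CC$ is Hanf-local on $\CC$.
\end{enumerate}
The normal form and the radius are computable, and do not depend on $\CC$. In particular, successor-invariant first-order logic is Hanf-local.
\end{corollary}
\begin{proof}
Part (1) is immediate from the theorem, and for sentences (2) follows by Lemma~\ref{nfhanf}. Given a formula $\vphi(x_1,\ldots,x_l)$, take new unary predicates $P_1,\ldots,P_l$. These do not affect distances, so the sentence $\exists \vx.\, \bigwedge_i P_i(x_i) \wedge \vphi(\vx)$ is invariant on the expansions of members of $\CC$ by singletons. If $(\As,\va) \hanf{r} (\Bs,\vb)$, then the expansions by $P_i = \{a_i\}$ and $P_i = \{b_i\}$ are related by $\hanf{r}$. So the case of sentences gives the result.
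\end{proof}

Two features of this result deserve comment:
\begin{itemize}
\item Only finitely many local properties are counted, each up to a threshold, although there are infinitely many isomorphism types of neighbourhoods. Thus (1) says considerably more than Hanf locality for sentences.
\item The local formulas cannot in general be first-order, since successor-invariant logic would then collapse to first-order logic, contrary to \cite{Rossman}. What (1) shows is that all the extra power is exercised within balls of bounded radius.
\end{itemize}

\subsection{Proof of the Locality Theorem}

Fix a finite non-empty set $\Gamma$ of first-order basic $\sgp$-sentences. For an enumeration $s$ of $\As$, put
\[ \Gamma(\As_s) := \{ \beta \in \Gamma \mid \As_s \models \beta \} . \]
By Lemma~\ref{sound}, a template can force members of $\Gamma$ to be true. The difficulty is to keep the other members false, since this concerns the whole structure. The following lemma says that a template can be completed so that anything which becomes true could have been certified in a slightly larger workspace.

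\begin{lemma}[Internal Workspace Lemma]
From $\Gamma$, $e$ and $m$ one can compute a number $F(m)$ with the following property. For every structure $\As$, every $m$-small template has a completion $s$ such that $\Gamma(\As_s)$ is $F(m)$-certifiable in $\As$.
\end{lemma}
We postpone the proof to section~\ref{wssec}.

Put $m_0 := 1$ and $m_{j+1} := F(m_j)$. Consider pairs $(j,J)$ with $0 \leq j \leq |\Gamma|$ and $J \subseteq \Gamma$. Such a pair is \emph{saturated} in $\As$ if $J$ is $m_j$-certifiable, and no $J'$ with $J \subsetneq J' \subseteq \Gamma$ is $m_{j+1}$-certifiable. By Proposition~\ref{certdef}, this is expressed by a sentence in local normal form:
\[
\sat_{j,J} \;:=\; \gamma_{m_j,J} \;\wedge \bigwedge_{J \subsetneq J' \subseteq \Gamma} \neg \gamma_{m_{j+1},J'} .
\]

\begin{proposition}
\label{satprop}
Let $\As$ be any structure.
\begin{enumerate}
\item Some pair is saturated in $\As$.
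\item If $(j,J)$ is saturated in $\As$, then $\Gamma(\As_s) = J$ for some enumeration $s$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), the template $*$ shows that $J_0 := \emptyset$ is $m_0$-certifiable. Suppose that $J_j$ is $m_j$-certifiable. If $(j,J_j)$ is not saturated, we choose a strictly larger $m_{j+1}$-certifiable set $J_{j+1} \subseteq \Gamma$. Since $|J_j| \geq j$, this process stops at some $j \leq |\Gamma|$.

For (2), take an $m_j$-small template which certifies $J$, and let $s$ be the completion given by the Internal Workspace Lemma. Then $J \subseteq \Gamma(\As_s)$ by Lemma~\ref{sound}, and $\Gamma(\As_s)$ is $m_{j+1}$-certifiable. By saturation, the inclusion is an equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{gaifman}, we can compute $\Gamma$, and a family $\mathcal{J}$ of subsets of $\Gamma$, such that $\As_s \models \vphi$ iff $\Gamma(\As_s) \in \mathcal{J}$. We define
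\[ \psi \;:=\; \bigvee_{j \leq |\Gamma|} \; \bigvee_{J \in \mathcal{J}} \sat_{j,J} . \]
If $\As \models \psi$, we choose a saturated pair $(j,J)$ with $J \in \mathcal{J}$. Otherwise we choose any saturated pair, using Proposition~\ref{satprop}(1), and then $J \notin \mathcal{J}$. In both cases, the enumeration given by Proposition~\ref{satprop}(2) is as required.
\end{proof}

The same argument upgrades Hanf equivalence to an equivalence of enumerated structures.

\begin{theorem}
For all $\sg$, $e$ and $q$ there is an $R$ such that, whenever $\As \hanf{R} \Bs$, there are enumerations $s$ of $\As$ and $t$ of $\Bs$ with $\As_s \equiv_q \Bs_t$.
\end{theorem}
\begin{proof}
Up to equivalence there are finitely many $\sgp$-sentences of rank $\leq q$. Choose $\Gamma$ so that each is equivalent to a Boolean combination of members of $\Gamma$. By Lemma~\ref{nfhanf}, the finitely many sentences $\sat_{j,J}$ are Hanf-local with a common radius $R$. A pair $(j,J)$ which is saturated in $\As$ is then saturated in $\Bs$, and Proposition~\ref{satprop} gives $s$ and $t$ with $\Gamma(\As_s) = J = \Gamma(\Bs_t)$.
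\end{proof}

\subsection{Discussion}

On a class of bounded degree there are only finitely many balls of each radius, up to isomorphism, so every sentence in local normal form is equivalent to a first-order one. Thus Grange's theorem \cite{Grange} is a special case of Corollary~\ref{maincor}(1).

Planting local configurations in advance is a familiar device; see \cite{ADG} for preservation theorems, and \cite{BG,GG} for order-invariance. The constructions of auxiliary relations in \cite{Grange,BG,GG} start by dividing the finitely many neighbourhood types into rare and frequent ones, and rely on the bound on the size of a ball. Our argument maximises over the finite set $\Gamma$ instead, and never counts elements.

The radius which we obtain is very large. For the full class of invariant formulas this cannot be avoided, in contrast with Theorem~\ref{hanf}. Let $T(0) = 1$ and $T(h+1) = 2^{T(h)}$.

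\begin{proposition}
Over a fixed vocabulary, and with $e = 1$, there are sentences $\vphi_h$ of quantifier rank $h + O(1)$, for $h \geq 2$, which are invariant on all structures, and are not Hanf-local with any radius $r$ such that $2r+1 < T(h)$.
\end{proposition}
\begin{proof}
We use binary relations $C$, $E$, $P$, a unary relation $U$, and the standard coding of hereditarily finite sets by trees. Let $\Lambda_0 = \{x = x\}$. For each subset of $\Lambda_h$, let $\Lambda_{h+1}$ contain a formula saying that exactly the formulas in this subset are satisfied by some $C$-successor of $x$. Then $\Lambda_h$ consists of $N = T(h)$ mutually exclusive formulas $\lambda_i$, $i \in \mathbb{Z}_N$. Each has rank $h$, and holds at the root of some finite tree.

The sentence $\vphi_h$ says the following. For each $i$, exactly two elements of $U$ satisfy $\lambda_i$, and they are related by $P$; call them the $i$th pair. The relation $E$ induces a bijection from each pair to the next. Finally, the number of $i$ for which this bijection sends the $L$-smaller element of the $i$th pair to the $L$-larger element of the next is even. All this is a Boolean combination of sentences of rank $h + O(1)$. Reversing $L$ on one pair changes the status of exactly two indices, so $\vphi_h$ is invariant.

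Let $\As$ have $U = \mathbb{Z}_N \times \{0,1\}$, with $P$ joining $(i,0)$ and $(i,1)$ in both directions. Make these two elements the roots of disjoint copies of one tree for $\lambda_i$, and let $E$ send $(i,b)$ to $(i+1,b)$. Let $\Bs$ be the same, except that $E$ sends $(0,b)$ to $(1,1-b)$. Then $\vphi_h$ holds in $\As$ and fails in $\Bs$. If $2r+1 < N$, the indices met by any $r$-ball form a proper arc of $\mathbb{Z}_N$. If the twist lies within this arc, we can undo it by exchanging the two members of each pair, with their trees, on the side away from the centre. Hence $\As \hanf{r} \Bs$.
\end{proof}

\begin{question}
The sentences $\vphi_h$ use $L$. For successor-invariant formulas, is the Hanf radius bounded by an elementary function of the quantifier rank?
\end{question}

\subsection{Proof of the Internal Workspace Lemma}
\label{wssec}

An arbitrary completion will not do. Its successor relation may link a single ball of $\As$ to unboundedly many distant places, so that the neighbourhood of a witness does not fit into any small template. We shall show that a small template has a completion with few long steps, and that such an enumeration can be cut back to a small template around any bounded set of points. Both constructions concern only the metric $d$, so we give them first.

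\subsubsection{Tame enumerations}

An \emph{$m$-jump} of an enumeration is a pair of consecutive letters at distance $> m$. These letters are its \emph{ends}. The enumeration is \emph{$m$-tame} if each connected component of $\As$ contains at most $m$ ends of $m$-jumps. An $m$-tame enumeration is $m'$-tame for all $m' \geq m$.

\begin{lemma}
\label{chain}
Let $z_0,\ldots,z_l$ lie in a union of $n$ sets of diameter $\leq D$, and suppose that $d(z_i,z_{i+1}) \leq c$ for all $i<l$. Then $d(z_0,z_l) \leq n(D+c)$.
\end{lemma}
\begin{proof}
We use induction on $n$. Choose one of the sets containing $z_0$, and let $z_i$ be the last term in it. If $i = l$, we are done. Otherwise $d(z_0,z_{i+1}) \leq D + c$, and $z_{i+1},\ldots,z_l$ lie in the other $n-1$ sets.
\end{proof}

The next proof starts from the fact that the cube of a connected graph has a Hamiltonian path \cite{Sekanina,Karaganis}. Successor relations which follow a spanning tree in a similar way have been used for model checking \cite{ordered}.

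\begin{lemma}
\label{complete}
Every $m$-small template has an $m'$-tame completion, where $m' = m(m+3)+6$.
\end{lemma}
\begin{proof}
Every rooted tree has an enumeration which starts at the root, ends at distance $\leq 1$ from the root, and has consecutive letters at distance $\leq 3$. Indeed, by induction, we can list the root, followed by the reversals of such enumerations of the subtrees at its children. Apply this to a spanning tree of each component of $\As$, and concatenate the results. Then delete all letters which occur in the given template $\tau$, and call the remaining word $u$. Let $s$ be the completion which replaces $*$, if it is present, by $u$.

Consider consecutive letters $x,y$ of $u$ in the same component. Before the deletion, they were joined by steps of length $\leq 3$ through letters of $\tau$. These letters lie in at most $m$ sets of diameter $\leq m$. By Lemma~\ref{chain}, $d(x,y) \leq m(m+3) + 6 = m'$. So the only $m'$-jumps within $u$ go from one component to another. The letters of $u$ in any one component are consecutive, so each component contains at most two ends of these jumps.

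There are no $m'$-jumps within a block of $\tau$. Any further jump of $s$ therefore lies at one of the at most $m-1$ boundaries between blocks, where we count $u$ as the block replacing $*$. Altogether, each component contains at most $2m \leq m'$ ends of $m'$-jumps.
\end{proof}

\begin{lemma}
\label{compress}
Let $s$ be $m$-tame, where $m \geq 1$, and let $Y = A[X;\rho]$, where $|X| \leq n$. Put $g = (n+1)(nm+4) + 2n\rho$. There is a $g$-small template $\tau$, whose letters other than $*$ are the elements of $Y$, such that:
\begin{enumerate}
\item If $x \in Y$, and the neighbours of $x$ in $s$ lie in $Y$, then $x$ has the same left and right neighbours in $\tau$ as in $s$. In particular, if $x$ is first or last in $s$, then it is so in $\tau$.
\item Elements of $Y$ at distance $\leq m$ occur in the same order in $\tau$ as in $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{cluster} is a class of the equivalence relation on $Y$ generated by $d(x,y) \leq m$. Each ball $A[x;\rho]$ with $x \in X$ lies within one cluster, so there are at most $n$ clusters. By Lemma~\ref{chain}, each has diameter at most $n(2\rho + m) \leq g$.

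A \emph{segment} is a maximal sequence of consecutive letters of $s$ which lie in $Y$ and include no $m$-jump. The segments partition $Y$, and each lies within one cluster. A segment is \emph{anchored} if it contains the first letter of $s$, the last letter of $s$, or an end of an $m$-jump. Since $Y$ meets at most $n$ components, at most $nm+2$ segments are anchored.

If $Y \neq A$, we replace one letter of $s$ outside $Y$ by $*$, which we regard as a further anchored segment, and delete all other letters outside $Y$. The anchored segments, of which there are now at most $nm+3$, divide the other segments into at most $nm+4$ possibly empty \emph{stretches}. Within each stretch we rearrange the segments, so that those from the same cluster become consecutive and keep their relative order. The anchored segments stay in place. The resulting word is the template $\tau$.

We take as blocks the anchored segments, and the non-empty groups of segments from one cluster in one stretch. There are at most $(nm+3) + n(nm+4) \leq g$ blocks, and each block other than $*$ lies within a cluster. So $\tau$ is $g$-small.

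The order on each cluster is unchanged, which gives (2). For (1), let $x,y \in Y$ be consecutive in $s$. If they lie in the same segment, they remain consecutive. Otherwise they form an $m$-jump. Their segments are then both anchored, with an empty stretch between them, so again they remain consecutive. Finally, if the first letter of $s$ lies in $Y$, then its segment is anchored and nothing is placed before it. The same reasoning applies to the last letter.
\end{proof}

\subsubsection{Certifying the witnesses}

We return to the expansions $\As_s$, and prove the Internal Workspace Lemma.

\begin{proof}
Let $k$ be the sum of the widths of the members of $\Gamma$, and $r$ the largest of their radii. Given $m$, we put
\[
m' := \max(e,\, m(m+3)+6), \qquad n := k(3m'+1)^{r+1}, \qquad \rho := (r+1)m',
\]
and $F(m) := (n+1)(nm'+4) + 2n\rho$. By Lemma~\ref{complete}, the given template has an $m'$-tame completion $s$. Choose a witness in $\As_s$ for each member of $\Gamma(\As_s)$, and let $X_0$ be the set of all entries of these witnesses. Thus $|X_0| \leq k$. Let $Y_j$ be the $j$-ball around $X_0$, \emph{taken in $\As_s$}.

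We first cover $Y_j$ by boundedly many balls of $\As$. Let $X_{j+1}$ consist of $X_j$, together with both ends of every $m'$-jump which has an end in a component of $\As$ meeting $X_j$. There are at most $|X_j|$ such components. Each contains at most $m'$ ends, and each end has at most two neighbours in $s$. Hence $|X_{j+1}| \leq (3m'+1)|X_j|$. We claim that
\[ Y_j \subseteq A[X_j; jm'] . \]
This is clear for $j = 0$. Suppose that $y \in A[X_j;jm']$, and that $z$ is adjacent to $y$ in $\As_s$. If $d(y,z) \leq m'$, then $z \in A[X_j;(j+1)m']$. Otherwise, since $m' \geq e \geq 1$, the adjacency must come from $S$, so $y$ and $z$ are the ends of an $m'$-jump. The component of $y$ meets $X_j$, and hence $z \in X_{j+1}$. This proves the claim.

In particular, $Y_{r+1} \subseteq Y := A[X_{r+1};\rho]$, and $|X_{r+1}| \leq n$. Let $\tau$ be the $F(m)$-small template given by Lemma~\ref{compress} for $s$ and $Y$.

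Consider any $x \in Y_r$. Its neighbours in the word $s$, and all elements of $A[x;e]$, are equal or adjacent to $x$ in $\As_s$. So they lie in $Y$, and occur in $\tau$. By Lemma~\ref{compress}(1), $x$ is not next to $*$, and it lies in the same $S$-pairs in $\As_\tau$ as in $\As_s$. By Lemma~\ref{compress}(2), it lies in the same $L$-pairs. Thus $x$ is safe for $\tau$, and $\As_s$ and $\As_\tau$ agree at $x$.

By Lemma~\ref{agree}, each of the chosen witnesses is a witness in $\As_\tau$, with the same balls. These balls are contained in $Y_r$, so they consist of safe elements. Hence $\tau$ certifies every member of $\Gamma(\As_s)$.
\end{proof}

\section{The witness operator}

We shall now apply our results to a non-deterministic construct from database theory \cite{AV}. The witness operator takes a formula $\chi(\vx,y)$, and selects one solution $y$ for each $\vx$ which has a solution.

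A \emph{witness program} consists of first-order formulas $\chi_i(\vx_i,y)$ over $\sg \cup \{R_1,\ldots,R_{i-1}\}$, for $1 \leq i \leq n$, together with a first-order output formula $\vphi$ over $\sg \cup \{R_1,\ldots,R_n\}$. A \emph{run} on $\As$ interprets $R_1,\ldots,R_n$ in turn. Each $R_i$ must be a subset of the relation defined by $\chi_i$, with exactly one $y$ for each $\vx_i$ which has a solution. (A choice of a tuple can be made one coordinate at a time.) The program is \emph{deterministic} on $\CC$ if, on each member of $\CC$, the relation defined by $\vphi$ is the same in all runs. Otto showed that deterministic programs go beyond first-order logic \cite{OttoEps}.

\begin{proposition}
\label{witprop}
A witness program which is deterministic on $\CC$ is equivalent on $\CC$ to an invariant formula, for a suitable range $e$.
\end{proposition}
\begin{proof}
By induction on $i$, we construct a range $e$, and formulas over $\sg \cup \{L\}$ with parameters $\vz$, with the following property: for all $\As$ and $s$, there is a value of $\vz$ for which these formulas define in $\As_s$ the first $i$ relations of a run. For $i = 0$ we take $e = 1$ and no parameters.

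For the inductive step, we substitute the formulas already constructed into $\chi_{i+1}$, obtaining $\chi(\vx,y,\vz)$. Let $r$ be the radius given for $\chi$ by Theorem~\ref{gaifman}, over the vocabulary $\sg \cup \{L\}$, and put $D = e(2r+1)$. If $y \notin A[\vx\vz;D]$, then the $r$-ball around $\vx\vz y$ in $(\As,L)$ is the disjoint union of those around $\vx\vz$ and around $y$. Since $\equiv_q$ is compatible with disjoint unions, the truth of $\chi(\vx,y,\vz)$ depends on such a $y$ only through the $\equiv_q$-class of its pointed $r$-ball in $(\As,L)$, for some fixed $q$. We call this class the \emph{type} of $y$. There are finitely many types.

Let $l$ be the length of $\vx\vz$. For each type, choose a set of elements of that type, pairwise at distance $> 2D$, which either has size $l+1$, or is smaller and cannot be enlarged. We list all chosen elements in a new tuple of parameters $\vz\,'$, of fixed length, repeating entries if necessary.

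We claim that if $\chi(\vx,y,\vz)$ has a solution $y$, then it has one in $A[\vx\vz\vz\,';2D]$. We may assume that $y \notin A[\vx\vz;D]$. If the set chosen for the type of $y$ cannot be enlarged, then $y$ is itself within distance $2D$ of that set. Otherwise the set has $l+1$ members, and each entry of $\vx\vz$ is within distance $D$ of at most one of them. Some member therefore lies outside $A[\vx\vz;D]$, and it is a solution.

We now define $R_{i+1}$ as follows. Given $\vx$, take the first entry of $\vx\vz\vz\,'$ whose $2D$-ball contains a solution, and select the solution in that ball which is earliest in $s$. This only compares elements at distance $\leq 4D$, so it is first-order with range $4D$. The relation $L$ for the old range is definable from the new one. This completes the induction.

Finally, consider the formula which says that, for some value of the parameters, the $n$ relations so defined form a run, and $\vphi$ holds in this run. On members of $\CC$ it gives the output of the program, whatever the enumeration.
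\end{proof}

Proposition~\ref{witprop} and Corollary~\ref{maincor} together yield the following.

\begin{theorem}[Locality Theorem for the witness operator]
Every witness program which is deterministic on a class $\CC$ is Hanf-local on $\CC$. If its output formula is a sentence, the program is equivalent on $\CC$ to a sentence in local normal form.
\end{theorem}

Hilbert's $\varepsilon$-operator, as studied in \cite{OttoEps}, is subject to a further constraint: its choice may depend only on the set of solutions, and not on $\vx$. The selection made above does not meet this constraint.

\begin{question}
Does the local normal form extend to $\varepsilon$-invariant first-order logic?
\end{question}

\end{document}
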